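\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathscr X}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\vxc}{v_{\mathrm{xc}}}
\newcommand{\Exc}{E_{\mathrm{xc}}}
\newcommand{\vH}{v_{\mathrm H}}
\newcommand{\vs}{v_{\mathrm s}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}

\title{Nearsightedness of the exact exchange-correlation potential\\ on a three-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

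\begin{abstract}
We prove that the exact exchange-correlation force of a Coulomb system is determined, up to a small error, by the nearby density. Consider two systems of electrons on three-dimensional tori of arbitrary sizes, with Lipschitz densities that are bounded above and away from zero. If the densities agree on a ball of radius of order $R$, then the gradients of the two exchange-correlation potentials, smeared over a unit length and taken away from cusps of the density, differ there by $O(R^{-1/6})$ on average. The estimate is stable under small changes of the density and independent of the particle numbers. It needs no spectral gap, no weak coupling and no slow variation. The same holds for the external potential screened by the Hartree potential, which is a local form of the Hohenberg--Kohn theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Two assumptions underlie the use of density-functional theory (DFT) \cite{HK,KS}. The first is that a density comes from a potential, with and without interaction, so that the exchange-correlation potential $\vxc$ exists. The second is that $\vxc$ can be read off from the density nearby. The second assumption is what allows one approximation to be used for systems of all sizes. It is built into local and semilocal functionals, and into learned functionals of finite range \cite{SBM}.

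The first assumption is the $v$-representability problem. Working in the convex framework of Lieb \cite{Lieb83}, Sutter, Penz, Ruggenthaler, van Leeuwen and Giesbertz \cite{Sutter} solved it on the one-dimensional torus for densities bounded away from zero, obtaining the potential as a subgradient that may be a distribution. Uniqueness and regularity in one dimension followed \cite{Corso,CL}. In higher dimensions, Su and Liu \cite{SuLiu} inverted the non-interacting potential-to-density map near gapped potentials. On $\R^3$, a molecular density without a Kohn--Sham potential in Lieb's class has been constructed \cite{OpenAI}. These results concern a fixed system. They do not say how the potential in one region depends on the density in another.

Kohn called the insensitivity of electronic matter to distant changes \emph{nearsightedness} \cite{Kohn96,PK}. The rigorous results known to us concern the forward direction, from the nuclei or the potential to the density, in effective models such as Thomas--Fermi--von Weizs\"acker theory \cite{NO} and tight binding \cite{Thomas}. For the exact functional, the closest work is the proof of the local density approximation by Lewin, Lieb and Seiringer \cite{LLS}; see also \cite{Mietzsch,CsL}. It treats the grand-canonical energy of a slowly varying density. Its error grows with the whole system, so it gives no control of the functional derivative at a given place. To our knowledge the following problem has remained open.

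\medskip\noindent\fbox{\parbox{0.97\textwidth}{\textbf{Nearsightedness problem:} Show that the exact $\vxc$ in a region is determined by the density in a neighborhood of that region, with an error that tends to zero as the neighborhood grows, whatever the size of the system and whatever the density elsewhere.}}\medskip

The statement needs some care. The derivative discontinuity \cite{PPLB} lets distant matter shift $\vxc$ by a constant in a large region, so one should compare the forces $-\nabla\vxc$. Even for forces, the polarization dependence found by Gonze, Ghosez and Godby \cite{GGG} suggests that no fast decay can be expected.

Let $\T=\T_L=(\R/L\mathbb Z)^3$. For $M\ge1$ put
\[
\X_M(L)=\{\rho:\T_L\to\R \mid M^{-1}\le\rho\le M,\ |\nabla\rho|\le M\},\qquad \|\sigma\|_\Lip=\sup|\sigma|+\sup|\nabla\sigma| .
\]
If $N=\int\rho$ is an integer, then $\rho\in\X_M(L)$ has a representing potential $v$ for $N$ electrons with periodic Coulomb repulsion, and a representing potential $\vs$ for $N$ non-interacting electrons (Definition~\ref{def:rep}). Any potential that has $\rho$ as an ensemble ground-state density is a representing potential. As usual, $\vH$ is the Hartree potential, $\vxc=\vs-v-\vH$, and $\Exc$ is the exchange-correlation energy.

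A \emph{test field in $B_R$} is a vector field $b\in C_c^3(B_R;\R^3)$ whose derivatives of order $0$ to $3$ are bounded by $1$. We also require that near its support the densities under consideration are $C^2$, with second derivatives bounded by $M$. Nuclear cusps are therefore allowed everywhere else.

\medskip\noindent\fbox{\parbox{0.97\textwidth}{
\begin{theorem}\label{th:main}
For every $M\ge1$ there are constants $C$ and $R_0$ with the following property. Let $R\ge R_0$ and $L,L'\ge20R$, and let $\rho\in\X_M(L)$ and $\rho'\in\X_M(L')$ have integer particle numbers. Identify a ball $B_{4R}$ in the first torus with one in the second by a translation, and set $\eps=\|\rho-\rho'\|_{\Lip(B_{4R})}$.

(i) For every choice of representing potentials and every test field $b$ in $B_R$,
\begin{align}
|\langle \vs-\vs',\dv b\rangle|&\le CR^3\,(R^{-1}+\eps^{1/2}),\label{eq:main0}\\
|\langle (v+\vH)-(v'+\vH'),\dv b\rangle|&\le CR^3\,(R^{-1/6}+\eps^{1/10}),\label{eq:main1}\\
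|\langle \vxc-\vxc',\dv b\rangle|&\le CR^3\,(R^{-1/6}+\eps^{1/10}).\label{eq:main2}
\end{align}

(ii) Let $\eps=0$. If $\sigma$ is supported in $B_R$, $\int\sigma=0$, $\rho+\sigma\in\X_M(L)$ and $\rho'+\sigma\in\X_M(L')$, then
\[
\big|(\Exc[\rho+\sigma]-\Exc[\rho])-(\Exc[\rho'+\sigma]-\Exc[\rho'])\big|\le CR^{8/3}.
\]
\end{theorem}}}\medskip

After division by $R^3$, Eq.~\eqref{eq:main2} bounds the mean difference of the two forces at unit resolution (Corollary~\ref{cor:finite}). The theorem holds for every ball in the system, and it does not distinguish between metals, insulators and strongly correlated matter.

The idea is to exchange the contents of the ball between the two systems and to show that this costs much less than $R^3$. The obstacle is the range of the Coulomb force: distant electrons might produce large fluctuating potentials in the ball, with which its electrons are correlated. Most of the work goes into excluding this.

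Section~\ref{sec:setting} fixes the setting and Section~\ref{sec:convex} the convex formulation. Section~\ref{sec:local} bounds the potential fluctuations, allowing the particle number to vary. Section~\ref{sec:canonical} removes this freedom again, and Section~\ref{sec:exchange} carries out the exchange. Theorem~\ref{th:main} is proved in Section~\ref{sec:conclusions}. Appendix~\ref{app} contains an electrostatic inequality.

Several tools are borrowed. The mixing of states is a variant of localization in Fock space \cite{Lewin11}, the trial density matrices are those of \cite{LLS}, and the quadratic penalty is that of \cite{ZMP}. The deformation uses Moser's flow \cite{Moser}, in the spirit of the transport method for classical Coulomb gases \cite{LS}. Local laws for such gases were proved by a different method in \cite{AS}.

\section{Three-dimensional torus setting}\label{sec:setting}

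The kinetic operator is $-\Delta$ and the electrons have spin $\frac12$. Constants $C$ depend only on $M$, while constants $C_0$ are absolute. Throughout, $L\ge L_0$ for a large absolute constant $L_0$.

The periodic Coulomb kernel $G=G_L$ solves $-\Delta G=4\pi(\delta-L^{-3})$ with $\int G=0$, and $\vH=G*\rho$. By scaling, $G(x)-|x|^{-1}$ equals $L^{-1}$ times a fixed smooth function of $x/L$ on $[-L/2,L/2]^3$. We work with
\[
w=G+1,\qquad D(f)=\tfrac12\iint w(x-y)f(x)f(y).
\]
At fixed particle number the added constant only shifts the energy. In Fock space it penalizes number fluctuations. We have $w\ge\frac12$, and $w$ has positive Fourier coefficients.

Fix a smooth radial $\chi_1\ge0$ of integral one, supported in $B_{1/2}$. Put $\chi=\chi_1*\chi_1$ and
\[
Y=(\delta-\chi)*|x|^{-1},\qquad g=w-Y .
\]
By Newton's theorem, $Y\ge0$ and $Y$ vanishes for $|x|\ge1$. The function $g$ is smooth, has nonnegative Fourier coefficients and mean at least $\frac12$, and
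\begin{equation}\label{eq:g}
-\Delta g=4\pi(\chi-L^{-3}),\qquad |g|\le C_0,\qquad|\nabla^jg(x)|\le C_0(1+|x|)^{-1-j}\quad(j=1,2).
\end{equation}

A \emph{state} $\Phi$ is a density matrix on the fermionic Fock space over $L^2(\T;\mathbb C^2)$ that commutes with the particle number. We write $\gamma_\Phi$, $\rho_\Phi$ and $\rho^{(2)}_\Phi$ for its one-body density matrix, density and pair density, and $\E_\Phi$ for expectations. Further, $T(\Phi)=T(\gamma_\Phi)=\Tr(-\Delta\gamma_\Phi)$ and $W(\Phi)=\frac12\iint w\rho_\Phi^{(2)}$.

Given a reference density $\rho\in\X_M(L)$, we use the following functions of the positions:
\[
\mu=\sum_j\delta_{x_j},\qquad\nu=\mu-\rho,\qquad n=\nu(\T),\qquad\phi=g*\nu .
\]
The smeared fluctuation potential $\phi$ satisfies
\begin{equation}\label{eq:poisson}
-\Delta\phi=4\pi(\chi*\nu-nL^{-3}),\qquad n^2\le4L^{-3}\int\phi^2 .
\end{equation}
The Coulomb energy in the background $\rho$ obeys
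\begin{equation}\label{eq:Wlower}
\cW_\rho:=\sum_{i<j}w(x_i-x_j)-\int w*\rho\,d\mu+D(\rho)\ \ge\ \tfrac12\iint g\,d\nu\,d\nu-C\mu(\T)\ \ge\ -C\mu(\T).
\end{equation}

\paragraph{Trial states.} Let $\Lambda=\{k\in(2\pi/L)\mathbb Z^3:|k|\le k_0\}$, with $k_0=k_0(M)$ such that $|\Lambda|\ge2ML^3$. For $f\ge0$ define
\[
\gamma[f]=\frac1{2|\Lambda|}\sum_{k\in\Lambda}|\sqrt f e^{ikx}\rangle\langle\sqrt fe^{ikx}|\otimes1_{\mathbb C^2}.
\]
This operator has density $f$ and $T(\gamma[f])\le\int|\nabla\sqrt f|^2+k_0^2\int f$. If $f\le2M$, then $0\le\gamma[f]\le\frac12$.

We use two standard facts. Every $0\le\gamma\le1$ of finite kinetic energy belongs to a quasi-free state, and this state has $W\le D(\rho_\gamma)$ \cite{BLS}. If $\Tr\gamma=N$ is an integer, $\gamma$ also belongs to an $N$-particle state with $W\le D(\rho_\gamma)$ \cite{Lieb81}.

\begin{lemma}[Mixing]\label{lem:mix}
Let $\Phi$ be a state on $\T$ and $\Phi'$ a state on $\T'$. Let $\vartheta$ be a Lipschitz function with values in $[0,\pi/2]$, and $s=\sin^2\vartheta$. Assume that $\T'=\T$, or that $\vartheta$ is supported in a ball common to both tori. Then there is a state $\tilde\Phi$ on $\T$ with
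\begin{align*}
\gamma_{\tilde\Phi}&=\cos\vartheta\,\gamma_\Phi\cos\vartheta+\sin\vartheta\,\gamma_{\Phi'}\sin\vartheta,\\
W(\tilde\Phi)&\le\tfrac12\iint w\Big[(1-s)^{\otimes2}\rho^{(2)}_\Phi+s^{\otimes2}\rho^{(2)}_{\Phi'}+2\,(1-s)\rho_\Phi\otimes s\rho_{\Phi'}\Big].
\end{align*}
\end{lemma}

\begin{proof}
Regard $\Phi\otimes\Phi'$ as a state on the Fock space over the direct sum of the two one-particle spaces. Rotate the two summands into each other by the angle $\vartheta(x)$, and trace out the second. The field operator becomes $\cos\vartheta\,\mathsf a+\sin\vartheta\,\mathsf a'$, which gives the formula for $\gamma_{\tilde\Phi}$. The pair density is the bracket above, symmetrized, plus an exchange term. With $c=(\cos\vartheta\sin\vartheta)^{1/2}$ and $w=\sum_k\hat w_ke^{ikx}$, the exchange term contributes
\[
-\sum_k\hat w_k\Tr\big(c\gamma_\Phi c\,e^{ikx}c\gamma_{\Phi'}c\,e^{-ikx}\big)\le0.\qedhere
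\]
\end{proof}

Kinetic energies are computed with the localization formula
\begin{equation}\label{eq:IMS}
T(\cos\vartheta\,\gamma\cos\vartheta)+T(\sin\vartheta\,\gamma\sin\vartheta)=T(\gamma)+\int\rho_\gamma|\nabla\vartheta|^2 .
\end{equation}

\paragraph{Weights.} The kernel of $(1-r^2\Delta)^{-3}$ on $\R^3$ is
\[
k_r(x)=(32\pi r^3)^{-1}(1+|x|/r)e^{-|x|/r},\qquad|\nabla k_r|\le k_r/r,\qquad|\Delta k_r|\le3k_r/r^2 .
\]
Let $q_z$ be the periodization of $k_a(\cdot-z)$, where $a$ is the absolute constant of the next lemma. A \emph{weight} is a function $p=\int q_z\,d\omega(z)$, with $\omega$ a finite nonzero positive measure. Thus $|\nabla p|\le p/a$ and $|\Delta p|\le3p/a^2$. Define
\[
P_p=\sum_{i\ne j}p(x_i)Y(x_i-x_j),\qquad Z_p=\sum_jp(x_j)\Big(\sum_{i\ne j}w(x_i-x_j)-w*\rho(x_j)\Big)-\int p\rho\phi .
\]

\begin{lemma}\label{lem:elec}
There are absolute constants $a\geq 2$ and $L_0$ such that the following holds. For every weight $p$ and every $\alpha>0$,
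\begin{equation}\label{eq:count}
\int p(x)\mu(B(x,2))^2dx\le C_0\Big(P_p+\int p\Big),\qquad\int p\,d\mu\le\alpha P_p+C_\alpha\int p .
\end{equation}
Suppose that $|\Delta p|\le\int q_z\,d\beta(z)$ for a positive measure $\beta$ of mass $\|\beta\|$. Then every state with $W(\Phi)<\infty$ and $A_\Phi:=\sup_z\E_\Phi\int q_z\phi^2<\infty$ satisfies
\begin{equation}\label{eq:elec}
\E_\Phi Z_p\ge\tfrac12\E_\Phi P_p+\frac1{8\pi}\E_\Phi\int\big(p|\nabla\phi|^2-\phi^2\Delta p\big)-10^{-3}\|\beta\|A_\Phi-C\int p .
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app}.

\section{Convex formulation of density-functional theory}\label{sec:convex}

Let $\lambda=1$ for the interacting system and $\lambda=0$ for the Kohn--Sham system. For $N=\int\rho\in\mathbb N$, the Lieb functional $F_\lambda(\rho)$ is the infimum of $T(\Phi)+\lambda\E_\Phi\sum_{i<j}G(x_i-x_j)$ over mixed $N$-particle states of density $\rho$. It is $+\infty$ if there is no such state. As usual, $\Exc[\rho]=F_1(\rho)-F_0(\rho)-\frac12\int\rho\vH$.

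\begin{definition}\label{def:rep}
A \emph{representing potential} of $\rho$ at coupling $\lambda$ is a linear functional $v$ on the Lipschitz functions of mean zero such that $F_\lambda(\rho+\sigma)\ge F_\lambda(\rho)-\langle v,\sigma\rangle$ for all such functions $\sigma$.
\end{definition}

By the variational principle, this holds whenever $\rho$ is an ensemble ground-state density in a potential $v$, for example $v\in L^{3/2}(\T)$. Representing potentials exist for every $\rho\in\X_M(L)$ of integer mass, by the argument of \cite{Sutter}. Indeed, $F_\lambda$ is convex, and the trial states $\gamma[f]$ bound it from above on a Lipschitz neighborhood of $\rho$ among the densities of mass $N$. So it is continuous at $\rho$ and has a subgradient there \cite[Th.~2.14 and Prop.~2.36]{BP}.

It is convenient to subtract the Hartree energy. Put
\[
\cI(\Phi)=T(\Phi)+\lambda W(\Phi)-\lambda D(\rho_\Phi),\qquad K_\rho(\Phi)=\cI(\Phi)+\lambda D(\rho_\Phi-\rho)=T(\Phi)+\lambda\E_\Phi\cW_\rho .
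\]
Note that $K_\rho$ is affine in $\Phi$. Let $I(\rho)$ be the infimum of $\cI$ over $N$-particle states of density $\rho$, and $I^*(\rho)$ the infimum over all states of density $\rho$. The latter is defined for any mass. We have $F_\lambda(\rho)=I(\rho)+\frac\lambda2\int\rho\vH+\frac\lambda2N$, so the screened potential $u=v+\lambda\vH$ satisfies
\begin{equation}\label{eq:sub}
I(\rho+\sigma)\ge I(\rho)-\langle u,\sigma\rangle-\lambda D(\sigma)\qquad\text{for Lipschitz $\sigma$ with }\textstyle\int\sigma=0 .
\end{equation}
The functional $I^*+\lambda D$ is also convex and bounded above near $\rho$. Hence there is a linear functional $u^*$ on all Lipschitz functions with
\begin{equation}\label{eq:substar}
I^*(\rho+\sigma)\ge I^*(\rho)-\langle u^*,\sigma\rangle-\lambda D(\sigma).
\end{equation}
We fix one such $u^*$ for each density.

Our basic variation replaces a small fraction of the electrons of a state by new ones.

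\begin{lemma}\label{lem:var}
Let $p=\theta^2$ be a weight, $\Phi$ a state of finite energy, and $0\le\gamma_0\le1$ an operator of finite kinetic energy with density $\rho_0$. For small $t>0$ there are states $\Phi^t$ of density $\rho_\Phi+tp(\rho_0-\rho_\Phi)$ such that
\begin{multline}\label{eq:var}
\limsup_{t\downarrow0}\frac{K_\rho(\Phi^t)-K_\rho(\Phi)}t\le T(\theta\gamma_0\theta)-T(\theta\gamma_\Phi\theta)+\int\rho_\Phi|\nabla\theta|^2\\
+\lambda\Big(\int p\rho_0\,w*(\rho_\Phi-\rho)-\E_\Phi\int p\rho\phi-\E_\Phi Z_p\Big).
\end{multline}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:mix} with $s=tp$, taking for $\Phi'$ the quasi-free state of $\gamma_0$. The kinetic terms follow from \eqref{eq:IMS}. The upper bound on $W(\Phi^t)$ is a quadratic polynomial in $t$, with linear coefficient
\[
\int p\rho_0\,w*\rho_\Phi-\E_\Phi\sum_{i\ne j}p(x_j)w(x_i-x_j).
\]
The background term contributes $-\int p(\rho_0-\rho_\Phi)\,w*\rho$. The sum of these two expressions is the bracket in \eqref{eq:var}.
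\end{proof}

\section{Local bounds from test charges}\label{sec:local}

The next theorem says that the electrostatic potential fluctuates by $O(1)$ at every place, however large the system is.

\begin{theorem}\label{th:screen}
Let $\lambda=1$ and $\rho\in\X_M(L)$. Then $I^*(\rho)$ has a minimizer $\Gamma$ with $\sup_z\E_\Gamma\int q_z\phi^2\le C$ and with $|n|\le C$ almost surely.
\end{theorem}

\begin{proof}
\emph{Step 1: A penalized problem and its perturbations.} For $\eta>0$, minimize
\[
K_\rho(\Phi)+\frac1{2\eta}\|\rho_\Phi-\rho\|_{L^2}^2
\]
over all states. On a fixed torus the kinetic energy has compact resolvent in Fock space, and it grows like the power $5/3$ of the particle number. Together with \eqref{eq:Wlower}, this shows that a minimizer $\Gamma_\eta$ exists. Let $\rho_\eta$ be its density.

Comparison with states of density $\rho$ shows that $\rho_\eta\to\rho$ in $L^2$ as $\eta\to0$. It also shows that a subsequence of $\Gamma_\eta$ converges in trace norm to a minimizer $\Gamma$ of $I^*(\rho)$. We take $\eta$ so small that $|w*(\rho_\eta-\rho)|\le1$ and $|g*(\rho_\eta-\rho)|\le1$. By convexity, $\Gamma_\eta$ is a ground state of the Fock-space Hamiltonian
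\[
H=\sum_j\big(-\Delta_j+u_\eta(x_j)\big)+\cW_\rho,\qquad u_\eta=(\rho_\eta-\rho)/\eta\in L^2 .
\]

For a signed measure $\kappa$ of total variation at most $1$, let $H_\kappa=H+\int\phi\,d\kappa$. This adds a constant and the one-body potential $g*\kappa$, which is bounded by $C_0$. For $0\le\tau\le1$, let $\cG_\tau$ be the set of ground states of all $H_\kappa$ with $\|\kappa\|\le\tau$, and put
\[
A(\tau)=\sup_{\Phi\in\cG_\tau}\ \sup_z\ \E_\Phi\int q_z\phi^2 .
\]
Such ground states exist. Their particle numbers have a common bound, depending on $L$ and $\eta$, so $A(1)<\infty$. We shall prove that $A(0)\le C$.

\emph{Step 2: Comparison of two ground states.} Let $\Phi\in\cG_\tau$, let $p=\theta^2$ be a weight, and let $\sigma_0$ be a constant with $|\sigma_0|\le1/(2M)$. We apply Lemma~\ref{lem:var} twice:
\[
\text{to $\Phi$ with }\gamma_0=\gamma[\rho+\sigma_0],\qquad\text{to $\Gamma_\eta$ with }\gamma_0=\tfrac12\big(\gamma_\Phi+\gamma[\rho-\sigma_0]\big)\le1 .
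\]
Neither variation can lower the energy of the respective Hamiltonian. Since $T(\gamma[p(\rho\pm\sigma_0)])\le C\int p$ and $w*(\rho_\Phi-\rho)=\E_\Phi\phi+Y*(\rho_\Phi-\rho)$, we obtain
\begin{align*}
\E_\Phi Z_p&\le-T(\theta\gamma_\Phi\theta)+\int u_\eta p(\rho+\sigma_0-\rho_\Phi)+\sigma_0\E_\Phi\int p\phi+C\int p(1+\rho_\Phi),\\
2\E_{\Gamma_\eta}Z_p&\le T(\theta\gamma_\Phi\theta)+\int u_\eta p(\rho_\Phi+\rho-\sigma_0-2\rho_\eta)+C\int p(1+\rho_\Phi+\rho_\eta).
\end{align*}
In the sum the kinetic terms cancel. The terms with the unknown potential add up to $-2\eta^{-1}\int p(\rho_\eta-\rho)^2\le0$. We insert \eqref{eq:elec} and absorb $C\int p(\rho_\Phi+\rho_\eta)$ by \eqref{eq:count}. With
\[
S=\E_\Phi\phi^2+2\E_{\Gamma_\eta}\phi^2,\qquad Q=\E_\Phi|\nabla\phi|^2+2\E_{\Gamma_\eta}|\nabla\phi|^2,
\]
the result is
\begin{equation}\label{eq:master}
\frac1{8\pi}\int(pQ-S\Delta p)\le\sigma_0\E_\Phi\int p\phi+C\int p+3\cdot10^{-3}\|\beta\|A(\tau).
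\end{equation}

\emph{Step 3: Averages of $\phi$ over a long distance.} For $r\ge a$ and $y\in\T$, take $p=k_r*q_y$ and put $f=f_y=\int p\phi$. Then $\int p=1$ and $|\Delta p|\le3p/r^2$, so we may take $\|\beta\|=3/r^2$. Both signs of $\sigma_0$ in \eqref{eq:master} give
\[
|\E_\Phi f|\le C(1+A(\tau)/r^2)\qquad(\Phi\in\cG_\tau).
\]

The test charges turn this bound on means into a bound on fluctuations. Let $\Phi$ be a ground state of $H_\kappa$ with energy $e$, where $\|\kappa\|\le\tau$, and let $0<\delta\le1-\tau$. The ground states of $H_\kappa\mp\delta f$ lie in $\cG_{\tau+\delta}$. Evaluating the lowest eigenvalues of these two operators in their ground states gives the operator inequalities
\[
H_\kappa-e\ge\delta(\pm f-B),\qquad B=C(1+A(\tau+\delta)/r^2).
\]
We test them with $f_\pm\Phi f_\pm$, where $f_\pm$ are the positive and negative parts of $f$. For a ground state $\Psi$ and a real symmetric Lipschitz function $h$ of the positions, $\langle h\Psi,(H_\kappa-e)h\Psi\rangle=\sum_j\|(\nabla_jh)\Psi\|^2$. Hence
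\[
\E_\Phi|f|^3\le B\,\E_\Phi f^2+\delta^{-1}\int\rho_\Phi|\nabla g*p|^2 .
\]
By Jensen's inequality and \eqref{eq:g}, the last integral is at most $C\sup_z\int q_z\rho_\Phi$. Moreover $\int q_z\rho_\Phi\le C\int q_z(\chi*\rho_\Phi)\le C(1+A(\tau))^{1/2}$, by \eqref{eq:poisson} and an integration by parts. Since $(\E f^2)^{3/2}\le\E|f|^3$, we conclude that
\begin{equation}\label{eq:large}
\E_\Phi f_y^2\le C\big(1+A(\tau+\delta)/r^2\big)^2+C\delta^{-2/3}(1+A(\tau))^{1/3}\qquad(\Phi\in\cG_\tau,\ y\in\T).
\end{equation}

\emph{Step 4: From long distances to the unit scale.} Let $\ell\ge2r$ and $J=(1-\ell^2\Delta)^{-1}$. Put
\[
\tilde q=J^3q_z=k_\ell*q_z,\qquad p=\ell^2(J+J^2+J^3)q_z .
\]
Then $p$ is a weight with $p\ge\ell^2\tilde q$, $\int p=3\ell^2$ and $-\Delta p=q_z-\tilde q$. We may take $\|\beta\|=2$, and \eqref{eq:master} with $\sigma_0=0$ becomes
\begin{equation}\label{eq:small}
\int q_zS+\ell^2\int\tilde qQ\le\int\tilde qS+C\ell^2+\tfrac12A(\tau).
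\end{equation}
Now $f_y=(k_r*k_a*\phi)(y)$ and $|\nabla\tilde q|\le\tilde q/\ell$. Jensen's inequality and the fundamental theorem of calculus give
\[
\int\tilde q(y)|\phi(y)-f_y|^2dy\le\int_{\R^3}(k_r*k_a)(x)|x|^2e^{|x|/\ell}dx\int\tilde q|\nabla\phi|^2\le C_0r^2\int\tilde q|\nabla\phi|^2 .
\]
Choose $\ell^2=(2C_0+4)r^2$. Then the gradient term arising from $\int\tilde qS$ is absorbed on the left of \eqref{eq:small}. We insert \eqref{eq:large} and take the supremum over $\Phi$ and $z$. As $A(\tau)$ is finite,
\[
A(\tau)\le Cr^2+C\big(1+A(\tau+\delta)/r^2\big)^2+C\delta^{-2/3}(1+A(\tau))^{1/3}.
\]
The choice $r=a+A(\tau+\delta)^{1/3}$ yields
\[
1+A(\tau)\le C\delta^{-2/3}\big(1+A(\tau+\delta)\big)^{2/3}.
\]
The numbers $x_k=1+A(1-2^{-k})$ are therefore bounded in $k$ and satisfy $x_k\le C2^kx_{k+1}^{2/3}$. Iteration gives $x_0\le\prod_{k\ge0}(C2^k)^{(2/3)^k}$, which depends only on $M$.

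Thus $A(0)\le C$. Each component of $\Gamma_\eta$ with a fixed particle number belongs to $\cG_0$, so \eqref{eq:poisson} gives $n^2\le4A(0)$ almost surely. Both bounds pass to the limit $\Gamma$ by lower semicontinuity.
\end{proof}

From now on $\Gamma$ denotes this minimizer if $\lambda=1$, and any minimizer of $I^*(\rho)$ if $\lambda=0$. We write $\gamma_\Gamma=\sum_i|f_i\rangle\langle f_i|$.

\begin{corollary}\label{cor:local}
For every $z\in\T$ and every Lipschitz $\sigma$ supported in $B(z,1)$,
\[
\int_{B(z,1)}\sum_i|\nabla f_i|^2\le C,\qquad|\langle u^*,\sigma\rangle|\le C\|\sigma\|_\Lip .
\]
If $\lambda=1$, then in addition
\[
\E_\Gamma\Big[P_{q_z}+\mu(B(z,1))^2+\|\phi\|_{C^2(B(z,1))}^2+\|w*\nu\|_{L^2(B(z,1))}^2\Big]\le C .
\]
\end{corollary}

\begin{proof}
Let $p=\theta^2=q_z$, and let $\|\sigma\|_\Lip$ be so small that $\rho+\sigma/p\in\X_{2M}(L)$. Apply Lemma~\ref{lem:var} to $\Gamma$ with $\gamma_0=\gamma[\rho+\sigma/p]$. By \eqref{eq:substar}, $K_\rho(\Gamma^t)\ge K_\rho(\Gamma)-t\langle u^*,\sigma\rangle$. Since $\E_\Gamma\phi=0$,
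\[
T(\theta\gamma_\Gamma\theta)+\lambda\E_\Gamma Z_p\le C+\langle u^*,\sigma\rangle .
\]
For $\lambda=1$, Lemma~\ref{lem:elec} and Theorem~\ref{th:screen} give $\E_\Gamma Z_p\ge\frac12\E_\Gamma P_p-C$. The choice $\sigma=0$ bounds the local kinetic energy and $\E_\Gamma P_p$. The choices $\pm\sigma$ bound $u^*$. The remaining bounds follow from \eqref{eq:count}, from interior elliptic estimates for \eqref{eq:poisson}, and from $w*\nu=\phi+Y*\nu$ with $Y\in L^2$.
\end{proof}

\section{Fixed particle number}\label{sec:canonical}

The price of fixing the particle number is bounded, although the energies themselves are extensive.

\begin{lemma}\label{lem:canonical}
There is $L_1(M)$ such that $I^*(\rho)\le I(\rho)\le I^*(\rho)+C$ whenever $L\ge L_1(M)$ and $\rho\in\X_M(L)$ has integer mass $N$.
\end{lemma}

\begin{proof}
The first inequality is trivial. For $\lambda=0$ equality holds by \cite{Lieb81}. So let $\lambda=1$, and note that $N$ is comparable to $L^3$. We start with slightly too many electrons, discard the surplus, and then repair the density.

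Let $k$ be the bound on $|n|$ that Theorem~\ref{th:screen} gives for $\X_{2M}$. For large $L$ the density $\rho^+=(1+k/N)\rho$ lies in $\X_{2M}(L)$. Its minimizer $\Gamma^+$ has $N+j$ particles with $0\le j\le2k$ and $\E j=k$. In this proof $\E=\E_{\Gamma^+}$ and $\nu=\mu-\rho^+$.

Apply \eqref{eq:substar} at $\rho^+$ with $\sigma=-k\rho/N$. By Corollary~\ref{cor:local} and a partition of unity, $I^*(\rho^+)\le I^*(\rho)+C$. The trial state $\gamma[\rho^+]$ and \eqref{eq:Wlower} also give
\begin{equation}\label{eq:ext}
T(\Gamma^+)+\E\iint g\,d\nu\,d\nu\le CN .
\end{equation}

In each sector of $\Gamma^+$, trace out $j$ particles. Call the resulting $N$-particle state $\tilde\Gamma$ and its density $\tilde\rho$. In the sector $j$ this multiplies the one-body density matrix by $\alpha=N/(N+j)$, and the pair density by at most $\alpha^2$. Hence
\[
K_\rho(\tilde\Gamma)\le T(\Gamma^+)+\E[\alpha^2\cW_{\rho/\alpha}].
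\]
We have $\rho/\alpha=\rho^++e$ with $e=(j-k)\rho/N$, and $\cW_{\rho/\alpha}=\cW_{\rho^+}-\int e\,w*\nu+D(e)$. By Corollary~\ref{cor:local}, the absolute values of the last two terms have expectation at most $C$. Also $\alpha^2\cW_{\rho^+}\le\cW_{\rho^+}+C$, by \eqref{eq:Wlower} and $1-\alpha^2\le C/N$. Therefore
\begin{equation}\label{eq:tilde}
K_\rho(\tilde\Gamma)\le I^*(\rho)+C .
\end{equation}

Since $\E\nu=\E e=0$, the density error is
\[
f:=N(\rho-\tilde\rho)=\E\big[N(1-\alpha)(\nu-e)\big],\qquad0\le N(1-\alpha)\le2k .
\]
It has the following properties.
\begin{itemize}
\item $\int f=0$ and $|f|\le C$, because $\E\mu=\rho^+$.
\item $\int|\nabla f|^2\le CN$. Indeed, if the sector $j$ has probability $\pi_j$ and density $\rho_j$, then $(\sum_j\pi_j|\nabla\rho_j|)^2\le4\rho^+\sum_j\pi_j|\nabla\sqrt{\rho_j}|^2$. The last sum has integral at most $T(\Gamma^+)$, because the kinetic energy of a state dominates $\int|\nabla\sqrt{\rho_j}|^2$ \cite{Lieb83}.
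\item $D(f)\le CN$. The part with $Y$ is bounded using $|f|\le C$. The part with $g$ is bounded by Jensen's inequality and \eqref{eq:ext}.
\end{itemize}
Let $s=C_1/N$, with $C_1=C_1(M)$ so large that $\rho_1=\rho+(1-s)f/C_1$ lies between $\rho/2$ and $2\rho$. For large $L$ we have $s<1$. Let $\Gamma_1$ be an $N$-particle state with one-body density matrix $\gamma[\rho_1]$ and $W(\Gamma_1)\le D(\rho_1)$. Then
\[
K_\rho(\Gamma_1)\le T(\gamma[\rho_1])+D(\rho_1-\rho)\le CN .
\]
The $N$-particle state $(1-s)\tilde\Gamma+s\Gamma_1$ has density exactly $\rho$. Since $K_\rho$ is affine and $K_\rho(\tilde\Gamma)\ge-CN$, we obtain $I(\rho)\le K_\rho(\tilde\Gamma)+C$. Now use \eqref{eq:tilde}.
\end{proof}

\section{Locality from the exchange of subsystems}\label{sec:exchange}

In this section $R\ge10$ and $L,L'\ge\max(L_0,20R)$. The masses need not be integers. Let $b$ be a test field in $B_R$ and $\sigma=\dv b$. In Fourier space one sees that $D(\sigma)\le2\pi\|b\|_{L^2}^2\le CR^3$. For a state $\Phi$ we write $c_\Phi=\rho_\Phi^{(2)}-\rho_\Phi\otimes\rho_\Phi$, so that $W(\Phi)-D(\rho_\Phi)=\frac12\iint wc_\Phi$.

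\begin{lemma}[Deformation]\label{lem:deform}
There is $t_0=t_0(M)>0$ such that for $|t|\le t_0$ there are states $\Gamma_t$ of density $\rho_t=\rho+t\sigma\in\X_{2M}(L)$ with
\begin{equation}\label{eq:deform}
\cI(\Gamma_t)\le I^*(\rho)-t\langle u^*,\sigma\rangle+Ct^2R^3 .
\end{equation}
\end{lemma}

\begin{proof}
Let $X_t$ be the flow of the velocity field $-b/\rho_t$. By the continuity equation it pushes $\rho$ forward to $\rho_t$. It is the identity outside $B_R$. By the assumptions on a test field, $\partial_tX_t$ and $\partial_t^2X_t$ are bounded in $C^1$. The map $\sqrt\rho\,h\mapsto\sqrt{\rho_t}\,h\circ X_t^{-1}$ is unitary on the one-particle space. Let $\Gamma_t$ be the image of $\Gamma$ under its second quantization. We claim that
\begin{equation}\label{eq:second}
\cI(\Gamma_t)+\cI(\Gamma_{-t})-2\cI(\Gamma)\le Ct^2R^3 .
\end{equation}
Together with \eqref{eq:substar} for $-t\sigma$, this gives \eqref{eq:deform}.

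Write $f_i=\sqrt\rho\,h_i$, so that $\sum_i|h_i|^2=1$. Then
\[
T(\Gamma_t)=\int|\nabla\sqrt{\rho_t}|^2+\int\rho\sum_i|(DX_t)^{-\mathsf T}\nabla h_i|^2 .
\]
The second derivative in $t$ is at most $C\int_{B_R}(1+\sum_i|\nabla f_i|^2)\le CR^3$, by Corollary~\ref{cor:local}.

For $\lambda=1$ the interaction term is $\frac12\iint w(X_tx-X_ty)c_\Gamma(x,y)$, and we split $w=Y+g$. We have $|\partial_t^2Y(X_tx-X_ty)|\le C|x-y|^{-1}$. This derivative vanishes unless $|x-y|\le2$ and one of the two points lies in $B_R$. The bounds on $P_{q_z}$ and on the local particle numbers show that it contributes at most $CR^3$.

Let $\nu_t$ be the push-forward of $\nu$ by $X_t$, and $\xi_t=\nu_t-\nu$. Up to a term independent of $t$, the part with $g$ equals
\[
\E_\Gamma\Big[\int\phi\,d\xi_t+\tfrac12\iint g\,d\xi_t\,d\xi_t\Big].
\]
For the first term,
\[
\Big|\int\phi\,d(\xi_t+\xi_{-t})\Big|\le Ct^2\int_{B_R}\|\phi\|_{C^2(B(x,1))}\,d|\nu|(x).
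\]
For the second, $\xi_t=-\dv\mathbf j$, where $\mathbf j$ is the time integral of the current of $\nu_t$. Since $\chi=\chi_1*\chi_1$,
\[
\iint g\,d\xi_t\,d\xi_t\le4\pi\|\chi_1*\mathbf j\|_{L^2}^2\le Ct^2\int_{B_{R+2}}|\nu|(B(x,2))^2dx .
\]
By Corollary~\ref{cor:local} both right sides have expectation at most $Ct^2R^3$. This proves \eqref{eq:second}.
\end{proof}

We now take two densities $\rho\in\X_M(L)$ and $\rho'\in\X_M(L')$, and mark the objects of the second system by a prime. Put
\[
\delta=R,\quad\mathfrak e=R\quad(\lambda=0),\qquad\qquad\delta=R^{2/3},\quad\mathfrak e=R^{8/3}\quad(\lambda=1).
\]
Choose a smooth $\vartheta$ that equals $\pi/2$ on $B_{2R}$, vanishes outside $B_{2R+\delta}$, and has $|\nabla^j\vartheta|\le C_0\delta^{-j}$ for $j=1,2$. Let $s=\sin^2\vartheta$.

\begin{lemma}[Exchange]\label{lem:swap}
For $|t|\le t_0$ there are states $\tilde\Gamma$ on $\T_L$ and $\tilde\Gamma'$ on $\T_{L'}$, with densities $\rho+d$ and $\rho'-d$ where $d=s(\rho'-\rho)+t\sigma$, such that
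\[
\cI(\tilde\Gamma)+\cI(\tilde\Gamma')\le\cI(\Gamma_{-t})+\cI(\Gamma'_t)+C(\mathfrak e+t^2R^3).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:mix} to the pair $(\Gamma_{-t},\Gamma_t')$ and to the pair $(\Gamma'_t,\Gamma_{-t})$. The densities are as stated. By \eqref{eq:IMS} the total kinetic energy rises by at most $CR^2/\delta$. This settles the case $\lambda=0$.

Let $\lambda=1$. The mixed direct terms in Lemma~\ref{lem:mix} cancel against those in the Hartree energies. The remaining change of energy is at most $\frac12\iint kc_{\Gamma_{-t}}$, plus the same expression with the two systems interchanged. Here
\[
k(x,y)=-\big[s(x)(1-s(y))+s(y)(1-s(x))\big]w(x-y)+s(x)s(y)h(x-y),\qquad h=w'-w .
\]
On $B_{6R}$ the function $h$ is smooth, $\Delta h$ is constant, and $|\nabla^jh|\le C_0R^{-1-j}$ for $j\le2$. Let $\Sigma=B_{2R+\delta}\setminus B_{2R}$, a shell of volume at most $C_0R^2\delta$.

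The part of $k$ containing $Y$ is nonpositive and is supported near $\Sigma$. It contributes at most $CR^2\delta$. Call the remaining smooth kernel $k_0$; it is $k$ with $g$ in place of $w$ in the first term. Then
\[
\iint k_0c_{\Gamma_{-t}}=\E_\Gamma\iint k_0\,d(\nu+\xi)\,d(\nu+\xi)-\int k_0(x,x)\rho_{-t},\qquad\xi=\xi_{-t},
\]
and the last integral is $O(R^2\delta)$. Three terms remain.

\emph{The term with $\nu$ and $\nu$.} Write $\nu=-\Delta\psi/4\pi+nL^{-3}$ with $\psi=w*\nu$, and integrate by parts in both variables. Corollary~\ref{cor:local} and $|n|\le C$ give
\begin{equation}\label{eq:bilinear}
\Big|\E_\Gamma\iint k_0\,d\nu\,d\nu\Big|\le C\iint\Big([\Delta_x\Delta_yk_0]+L^{-3}[\Delta_xk_0]+L^{-6}|k_0|\Big),
\end{equation}
where $[\,\cdot\,]$ denotes the supremum of the absolute value over a unit neighborhood. Expand $\Delta_x\Delta_yk_0$ by the product rule. Three kinds of terms occur.
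\begin{itemize}
\item Terms in which both cutoff factors are differentiated. They are supported in $\Sigma\times\Sigma$ and bounded by $C(\delta^{-4}+\delta^{-3}(1+|x-y|)^{-2}+\delta^{-2}(1+|x-y|)^{-3})$. They contribute $O(R^4/\delta^2)$.
\item Terms containing $\chi(x-y)$ or its derivatives, which arise from $\Delta g$. They are bounded, and vanish unless $|x-y|\le1$ and $x$ is within distance $1$ of $\Sigma$. They contribute $O(R^2\delta)$.
\item Terms containing the constant part of $\Delta g$, or the constant $\Delta h$, multiplied by $\Delta s$. They contribute $O(R^2/\delta)$.
\end{itemize}
The same expansion shows that the last two terms of \eqref{eq:bilinear} are $O(R^2\delta)$. The total is $O(R^2\delta+R^4/\delta^2)=O(R^{8/3})$.

\emph{The term with $\xi$ and $\nu$.} For $x\in B_R$ we have $k_0(x,y)=-(1-s(y))g(x-y)+s(y)h(x-y)$. So $\Delta_y\nabla_xk_0$ vanishes unless $y\in\Sigma$, where it is $O(\delta^{-2}R^{-2})$. Put $U(x)=\int k_0(x,y)\,d\nu(y)$. The same representation of $\nu$ gives
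\[
\sup_{B_R}|\nabla U|\le C\delta^{-2}R^{-2}\int_\Sigma|\psi|+CL^{-2},\qquad\text{hence}\qquad\E_\Gamma\sup_{B_R}|\nabla U|^2\le C\delta^{-2}.
\]
Since $|X_{-t}x-x|\le C|t|$ and $\E_\Gamma|\nu|(B_R)^2\le CR^6$,
\[
\E_\Gamma\Big|\int U\,d\xi\Big|\le C|t|R^3/\delta\le C(t^2R^3+\mathfrak e).
\]

\emph{The term with $\xi$ and $\xi$.} On $B_R\times B_R$ the kernel is $h(x-y)$. This term is at most $Ct^2\sup|\nabla^2h|\,\E_\Gamma|\nu|(B_R)^2\le Ct^2R^3$.
\end{proof}

\begin{theorem}\label{th:star}
Let $\eps=\|\rho-\rho'\|_{\Lip(B_{4R})}$. For every test field $b$ in $B_R$,
\[
|\langle u^*-u'^*,\dv b\rangle|\le CR^3\times\begin{cases}R^{-1}+\eps^{1/2}&\text{if }\lambda=0,\\ R^{-1/6}+\eps^{1/10}&\text{if }\lambda=1.\end{cases}
\]
\end{theorem}

\begin{proof}
Bound the energies of the exchanged states from below by \eqref{eq:substar}. Bound them from above by Lemmas~\ref{lem:swap} and \ref{lem:deform}. This gives
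\[
-\langle u^*-u'^*,d\rangle-\lambda D(d)-\lambda D'(d)\le t\langle u^*-u'^*,\sigma\rangle+C(\mathfrak e+t^2R^3).
\]
By Corollary~\ref{cor:local} and a partition of unity, $|\langle u^*-u'^*,s(\rho'-\rho)\rangle|\le C\eps R^3$. Also $D(d)+D'(d)\le C(\eps^2R^6+t^2R^3)$. Using both signs of $t$, we find for $0<t\le t_0$
\begin{equation}\label{eq:final}
|\langle u^*-u'^*,\sigma\rangle|\le CtR^3+Ct^{-1}\big(\mathfrak e+\eps R^3+\lambda\eps^2R^6\big).
\end{equation}
Only the values of $\rho-\rho'$ on $B_{3R}$ were used.

For $\lambda=0$, take $t=t_0\min(1,R^{-1}+\eps^{1/2})$. Since $\eps\le4M$, the claim follows.

For $\lambda=1$, let $r=\min(R,\eps^{-3/5})$. If $r<10$, then $\eps$ is bounded below and the claim follows from Corollary~\ref{cor:local}. Otherwise use a smooth partition of unity to split $b$ into $O(R^3/r^3)$ bounded multiples of test fields, in balls of radius $r$ centered in $B_R$. Apply \eqref{eq:final} to each of them, with $r$ in place of $R$ and $t=t_0r^{-1/6}$. As $\eps\le r^{-5/3}$, each contributes at most $Cr^{3-1/6}$. The sum is at most $CR^3r^{-1/6}\le CR^3(R^{-1/6}+\eps^{1/10})$.
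\end{proof}

\section{Conclusions and outlook}\label{sec:conclusions}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Choose $R_0\ge10$ so large that Lemma~\ref{lem:canonical} applies to $\X_{2M}(L)$ for all $L\ge20R_0$.

(i) Let $v$ be a representing potential at coupling $\lambda$, and put $u=v+\lambda\vH$ and $\sigma=\dv b$. For $|t|\le t_0$, Eq.~\eqref{eq:sub} and Lemmas~\ref{lem:canonical} and \ref{lem:deform} give
\[
-t\langle u,\sigma\rangle\le I(\rho+t\sigma)-I(\rho)+Ct^2R^3\le-t\langle u^*,\sigma\rangle+C+Ct^2R^3 .
\]
With $t=\pm t_0R^{-3/2}$ we obtain $|\langle u-u^*,\sigma\rangle|\le CR^{3/2}$. The same holds for the second system. Theorem~\ref{th:star} now gives \eqref{eq:main0} for $\lambda=0$ and \eqref{eq:main1} for $\lambda=1$. Subtracting the two gives \eqref{eq:main2}.

(ii) Apply Lemma~\ref{lem:swap} with $b=0$ and $t=0$ to the densities $\rho$ and $\rho'+\sigma$. The exchanged states have densities $\rho+\sigma$ and $\rho'$, so
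\[
I^*(\rho+\sigma)+I^*(\rho')\le I^*(\rho)+I^*(\rho'+\sigma)+CR^{8/3}.
\]
Interchanging the two systems gives the reverse bound. By Lemma~\ref{lem:canonical} we may replace $I^*$ by $I$. The claim follows because $\Exc-N/2$ is the difference between $I$ at $\lambda=1$ and $I$ at $\lambda=0$.
\end{proof}

The theorem reduces the exact force in a system of any size to that in systems of bounded size. Fix $\zeta\in C_c^\infty(B_1)$ and write $\mathbf f[\rho]=-\nabla(\zeta*\vxc[\rho])$, for any choice of representing potentials. Let $\omega$ be a smooth cutoff that equals $1$ on $B_{4R}$, vanishes outside $B_{5R}$, and has derivatives bounded by $C_0$ up to second order. For $z\in\T_L$, define a density on $\T_{20R}$ by
\[
\rho^z(x)=\omega(x)\rho(z+x)+(1-\omega(x))\,m ,
\]
where $m\in[1,2]$ is the least value that makes its mass an integer. This density describes $O(R^3)$ electrons and depends only on $\rho$ in $B(z,5R)$.

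\begin{corollary}\label{cor:finite}
Let $\rho\in\X_M(L)\cap C^2$ have integer mass and $|\nabla^2\rho|\le M$. If $R$ is large enough, depending only on $M$, and $L\ge20R$, then for every $z\in\T_L$
\[
\frac1{|B_{R/2}|}\int_{B_{R/2}}\big|\mathbf f[\rho](z+x)-\mathbf f[\rho^z](x)\big|\,dx\le C(M,\zeta)\,R^{-1/6}.
\]
\end{corollary}

\begin{proof}
The density $\rho^z$ satisfies the hypotheses with $C_0M$ in place of $M$. Let $e$ be the direction of the difference of the two forces on $B_{R/2}$, extended by zero. The field $b=\zeta(-\,\cdot)*e$ is a bounded multiple of a test field in $B_R$. Apply \eqref{eq:main2} with $\eps=0$.
\end{proof}

So on this class of densities one functional of finite range reproduces the exact exchange-correlation force, at fixed resolution, to any prescribed mean accuracy. The range needed does not depend on the number of electrons. We close with the limits of the result and the questions they raise.

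\begin{enumerate}
\item The lower bound on the density is used on the whole torus in Step~3 of Theorem~\ref{th:screen}, where electrons must be available to screen a test charge. Surfaces and isolated molecules are therefore not covered. The example in \cite{OpenAI} shows that $\R^3$ brings additional difficulties.

\item We control the force in the mean over the ball and at a fixed resolution. We do not prove a pointwise bound, and we do not know whether one holds without further assumptions.

\item The exponents $1/6$ and $1/10$ are unlikely to be optimal. For an insulator, the picture of \cite{GGG} suggests that the periodic density leaves a uniform field undetermined, whose size in a region of diameter $R$ is limited to about the gap divided by $R$. This heuristic matches the rate in \eqref{eq:main0}. Whether \eqref{eq:main1} holds at the same rate is open.

\item The estimates hold for all subgradients, and so in particular for all physical potentials. We have not addressed whether a subgradient is a function or defines a self-adjoint Hamiltonian, which in one dimension is the subject of \cite{Sutter}. Regularity estimates uniform in $L$ would allow Theorem~\ref{th:main} to be stated in stronger norms.
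\end{enumerate}

\appendix
\section{An electrostatic inequality}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:elec}]
In this proof the constants $C_0$ do not depend on $a\ge2$. Since $|\nabla p|\le p$, the values of $p$ are comparable at points a bounded distance apart. Cut $\T$ into cubes of a fixed small size, such that $Y(x-y)\ge1$ for $x,y$ in the same cube. The number $m$ of particles in a cube satisfies $m^2\le2m(m-1)+1$. Multiplying by $p$ and summing gives the first inequality in \eqref{eq:count}. The second follows from it and $m\le\alpha m^2+1/(4\alpha)$, after rescaling $\alpha$. Since $(Y*\mu)^2(x)\le\mu(B(x,1))\,(Y^2*\mu)(x)$ and $Y\in L^2$, the same argument gives
\begin{equation}\label{eq:Ynu}
\int p\,(Y*\nu)^2\le C_0P_p+C\int p .
\end{equation}

From $w=Y+g$ we have the identity
\[
Z_p=P_p-\int p\,\big(g(0)+Y*\rho\big)\,d\mu+\int p\phi\,d\nu .
\]
The middle term is at least $-C\int p\,d\mu$. In the last term we insert $\nu=\chi*\nu-\Delta(Y*\nu)/4\pi$, integrate by parts and use \eqref{eq:poisson}. The result is
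\begin{multline}\label{eq:expand}
\int p\phi\,d\nu=\frac1{4\pi}\int p|\nabla\phi|^2-\frac1{8\pi}\int\phi^2\Delta p+\int p\,(\chi*\nu)(Y*\nu)\\
-\frac1{4\pi}\int(2\nabla p\cdot\nabla\phi+\phi\Delta p)(Y*\nu)+\frac n{L^3}\int p\,(\phi-Y*\nu).
\end{multline}

The third term on the right is at least $-C\int p\,d\mu$, because $\mu\ge0$ and $0\le\rho\le M$.

Since $|\nabla p|\le p/a$ and $|\Delta p|\le3p/a^2$, the absolute value of the fourth term is at most
\[
\frac1{4\pi a}\int p|\nabla\phi|^2+\frac1a\int|\Delta p|\phi^2+\frac4a\int p\,(Y*\nu)^2 .
\]

For the fifth term, let $\bar\phi$ be the mean of $\phi$. Then $n\bar\phi\ge n^2/2$ and $\int p(\phi-\bar\phi)=-\frac1{4\pi}\int(G*\Delta p)\phi$. Together with $|n|\,|Y*\nu|\le\frac12n^2+\frac12(Y*\nu)^2$, this bounds the fifth term from below by
\[
-\frac{|n|}{L^3}\int(|G|*|\Delta p|)\,|\phi|-\frac1{2L^3}\int p\,(Y*\nu)^2 .
\]

For large $a$ and $L$, Eqs.~\eqref{eq:Ynu} and \eqref{eq:count} absorb all terms with $(Y*\nu)^2$ and $\int p\,d\mu$ into $\frac12P_p+C\int p$. Hence
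\[
Z_p\ge\tfrac12P_p+\frac1{8\pi}\int\big(p|\nabla\phi|^2-\phi^2\Delta p\big)-C\int p-\frac1a\int|\Delta p|\phi^2-\frac{|n|}{L^3}\int(|G|*|\Delta p|)\,|\phi| .
\]
We have $\E_\Phi n^2\le4A_\Phi$ by \eqref{eq:poisson}, and $\|G\|_{L^1}=C_0L^2$. By the Cauchy--Schwarz inequality, the expectation of the last two terms is at most $C_0(a^{-1}+L^{-1})\|\beta\|A_\Phi$ in absolute value. This is at most $10^{-3}\|\beta\|A_\Phi$ once $a$ and $L_0$ are large enough.
\end{proof}

\end{document}
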